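\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\MMSE}{\operatorname{MMSE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title{``All'' implies ``nothing'' for every channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niles-Weed and Zadik showed that, for a class of noiseless discrete channels, almost perfect recovery at the counting bound (``all'') rules out any nontrivial recovery below it (``nothing''). We prove this implication with no assumption on the channel. The samples may be noisy or continuous, and may carry a vanishing or diverging amount of information. They need only be i.i.d.\ given the signal. The one remaining hypothesis concerns the prior, and for uniform priors we show that it is necessary as well as sufficient. The proof rests on a finite-sample inequality that takes the place of the I-MMSE formula.

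As applications we obtain the all-or-nothing phenomenon, at every sublinear sparsity, for sparse binary signals in Gaussian generalized linear models and in linear regression at low and high signal-to-noise ratios. For Bernoulli group testing we find exactly the test densities for which it occurs at the counting bound. These results answer questions of Niles-Weed and Zadik and of Reeves, Xu and Zadik.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a signal of entropy $\cH$ is observed through independent samples, each carrying at most $J$ nats of information. Then about $n^*=\cH/J$ samples are needed to recover it. One might expect $n^*/2$ samples to reveal half of the signal, but in many high-dimensional problems they reveal none of it. The minimum mean squared error (MMSE) keeps its trivial value up to $n^*$ and then drops to zero. This is the \emph{all-or-nothing phenomenon} \cite{GZ17,RXZ19}.

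To prove the ``all'' half one needs a single good estimator, whereas the ``nothing'' half must rule out every estimator. Niles-Weed and Zadik \cite{NZ21} discovered that the first half can imply the second. Their theorem concerns noiseless samples $(X,g(X,\theta))$ with outputs in a fixed finite alphabet. It also requires the probability that two signals give the same output to be a fixed, strictly increasing function of their inner product. This structure is what allows them to pass from information to estimation error.

We show that no structure of the channel is needed. Two families of models, each with a $k$-sparse binary signal in dimension $N$, serve as test cases.
\begin{itemize}
\item \emph{Bernoulli group testing.} Each test is applied to a random pool and is negative with probability $q$. The phenomenon was proved for constant $q\le 1/2$ in \cite{NZ21}, where the case $q>1/2$ was left open.
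\item \emph{Sparse generalized linear models.} Each sample is a noisy function of $\inner{X,\theta}$, with $X$ Gaussian. For linear regression the phenomenon was proved in \cite{RXZ19} when $k\le N^{1/2-\delta}$ and the signal-to-noise ratio is large. Larger $k$ and lower signal-to-noise ratios were left open there.
\end{itemize}

\subsection{Contribution}

Our main result, Theorem~\ref{thm:main}, says that ``all'' at $n^*$ implies ``nothing'' at $n^*$ for \emph{every} channel. We assume only that the prior is incompressible in the following sense: $o(\cH)$ nats do not suffice for weak recovery, and $(1-\delta)\cH$ nats do not suffice for almost perfect recovery. The main theorem of \cite{NZ21} is a special case (Proposition~\ref{prop:NZ}).

This assumption cannot be weakened. For a uniform prior that violates it, we construct a noiseless Boolean channel for which ``all'' holds and ``nothing'' fails. Theorem~\ref{thm:iff} thus characterizes the uniform priors for which the implication is universal.

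We then prove ``all'' for a large class of sparse models (Theorem~\ref{thm:sparse}). Combining the two halves gives the following results, each for all $k=o(N)$.
\begin{itemize}
\item In Bernoulli group testing with participation probability $p$, the phenomenon occurs at the counting bound if and only if $\min\{kp,1-p\}\ge (k/N)^{o(1)}$. This includes every constant $q\in(0,1)$. For constant $q$ it also occurs with noisy tests.
\item The phenomenon occurs in every Gaussian generalized linear model with a fixed output channel of finite, positive mutual information. It occurs in linear regression at any sequence of noise levels for which $n^*\to\infty$.
\end{itemize}

\subsection{Comparison with previous work}

\paragraph{``All'' implies ``nothing''}
The underlying idea is the area theorem of coding theory \cite{MMU08}, which was brought to this setting in \cite{RXZ19,TAS20,NZ21}. If $n^*$ samples suffice, then none of them is wasted, so they are almost independent. We use this idea too. What is new is the step from almost independence to a trivial MMSE.

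For additive Gaussian noise that step is supplied by the I-MMSE formula \cite{GSV05,NZ20}. Model-specific substitutes appear in \cite{RXZ19,NZ21,MNSSZ23}. Hou and Liu \cite{HL26} recently used the Gaussian formula for hidden weighted graphs, and asked whether some relaxation of it allows the same lifting beyond the Gaussian case. Theorem~\ref{thm:finite} is such a relaxation for all models indexed by a number of i.i.d.\ samples.

Our proof compares two conditionally independent extensions of the same data. A comparison of two ``looks'' of this kind is central to the work of Reeves and Pfister on Reed--Muller codes \cite{RP24}, and resampling from the posterior is the standard Nishimori device. Roozbehani and Polyanskiy \cite{RP19} prove related threshold effects for systematic block codes on the erasure channel.

\paragraph{Bernoulli group testing}
Truong, Aldridge and Scarlett \cite{TAS20} treated $q=1/2$ and $k=N^{o(1)}$. This was extended in \cite{NZ21} to constant $q\le1/2$ and all $k=o(N)$. The constant-column design studied in \cite{CGHWZ22} has dependent tests and lies outside our framework.

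\paragraph{Generalized linear models}
Besides the regression result of \cite{RXZ19}, the phenomenon was known for noiseless balanced Boolean outputs \cite{NZ21}. Luneau, Barbier and Macris \cite{LBM20} proved it for fixed output channels satisfying regularity conditions, with an i.i.d.\ prior and $k\asymp N^{1-\lambda}$, $0<\lambda<1/9$. They also treat signals with several nonzero values, which our applications do not cover.

Our proof of ``all'' adapts known methods. It uses Gallager's bound \cite{Gal68} with the partial information densities of Scarlett and Cevher \cite{SC17}, and an inequality of Han's type \cite{Han78}. A condition similar to our Assumption~\ref{ass:stable} appears in \cite{HL26} for a different model.

\section{Main Results}

\subsection{General framework: arbitrary channels}

\paragraph{The family of models}
The signal $\theta$ is a random unit vector in $\RR^N$ with an arbitrary prior $P_\Theta$. A \emph{channel} is any Markov kernel that maps $\theta$ to a sample $W$. Given $\theta$, the samples $W_1,W_2,\dots$ are i.i.d.\ outputs of the channel, and $W^n=(W_1,\dots,W_n)$. In the applications $W=(X,Y)$, where the covariate $X$ is independent of $\theta$. Every object may depend on $N$, and limits are taken as $N\to\infty$ unless indicated. Random variables take values in standard Borel spaces, and logarithms are natural. Put
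\[
\MMSE(n)=\E\|\theta-\E[\theta\mid W^n]\|^2,\qquad I_n=I(\theta;W^n),\qquad D_n=nI_1-I_n .
\]
When $I_1<\infty$, the quantity $D_n$ measures the information wasted by $n$ samples.

\paragraph{The all-or-nothing phenomenon}
Let $n^*=n^*_N$ be a positive sequence. We say that \emph{``all'' holds at $n^*$} if $\MMSE(\floor{\beta n^*})\to0$ for every $\beta>1$. We say that \emph{``nothing'' holds at $n^*$} if $\MMSE(\floor{\beta n^*})\to1$ for every $\beta\in(0,1)$. The phenomenon occurs at $n^*$ if both hold.

\paragraph{Assumptions}
For $s\ge0$ define
\[
\Gamma(s)=\sup\bigl\{\E\|\E[\theta\mid U]\|^2:\ I(\theta;U)\le s\bigr\}\in[0,1],
\]
where $U$ ranges over all random variables jointly distributed with $\theta$. Thus $1-\Gamma$ is the distortion-rate function of the prior. Fix a positive sequence $\cH=\cH_N$. For a uniform prior on $M$ points we always take $\cH=\log M$.

\begin{assumption}\label{ass:prior}
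The prior satisfies
\begin{itemize}
\item[(a)] $\lim_{\delta\downarrow0}\limsup_N\Gamma(\delta\cH)=0$;
\item[(b)] $\limsup_N\Gamma((1-\delta)\cH)<1$ for every $\delta\in(0,1)$.
\end{itemize}
\end{assumption}

\subsection{Main result: no condition on the channel}

\begin{theorem}[``all'' implies ``nothing'']\label{thm:main}
Let the prior satisfy Assumption~\ref{ass:prior}. Take any sequence of channels and any numbers $J=J_N\in(0,\infty)$ with $I_1\le J$, and set $n^*=\cH/J$. If ``all'' holds at $n^*$, then ``nothing'' holds at $n^*$.
\end{theorem}

We deduce this from an inequality that needs no assumption on the prior either.

\begin{theorem}\label{thm:finite}
For every prior, every channel with $I_1<\infty$, and all integers $0\le m<n$,
\[
1-\MMSE(m)\le\Gamma\bigl((2^r-1)D_n\bigr)^{3^{-r}},\qquad\text{where } r=\ceil*{\log_2\frac{n}{n-m}} .
\]
\end{theorem}

Here is the idea when $m=n/2$. Split the data into two halves. If each half gives an estimate correlated with $\theta$, then the two estimates are correlated with each other. Now draw a fictitious signal $\tilde\theta$ from the posterior given the second half. It has the law of the prior, and the estimate from the first half is correlated with it. Yet the first half carries at most $D_n$ nats about $\tilde\theta$, because the halves share at most that much information. So $D_n$ nats suffice for weak recovery under the prior.

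To go beyond $n/2$, we repeat the argument conditionally on the samples already used, halving the distance to $n$ each time. The induction works because we allow side information at each stage. We do not know whether the resulting dependence on $r$ is optimal.

The hypotheses of \cite[Theorem 1]{NZ21} imply ours. That theorem is therefore a special case of Theorem~\ref{thm:main}, with $J$ equal to the Shannon entropy $H(Y)$.

\begin{proposition}\label{prop:NZ}
Suppose that the following hold.
\begin{itemize}
\item The prior is uniform on $M\to\infty$ points with nonnegative inner products. For independent draws $\theta,\theta'$, we have $\inner{\theta,\theta'}\to0$ in probability and
\begin{equation}\label{eq:NZ}
\lim_{\rho\uparrow1}\limsup_N\frac{\log\bigl(M\,\PP(\inner{\theta,\theta'}\ge\rho)\bigr)}{\log M}=0 .
\end{equation}
\item $W=(X,Y)$, where $X$ is independent of $\theta$ and $Y=g(X,\theta)$ lies in an alphabet of bounded size. For all $u,v$ in the support of the prior, $\PP(g(X,u)=g(X,v))=R(\inner{u,v})$, where $R$ is fixed, strictly increasing on $[0,1]$ and continuous at $0$.
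\item ``All'' holds at $\log M/H(Y)$.
\end{itemize}
Then Assumption~\ref{ass:prior} holds.
\end{proposition}

\subsection{The assumption on the prior is necessary}

For a unit vector $u$, let $\mu_\rho(u)=P_\Theta\{v:\inner{u,v}\ge\rho\}$ be the prior mass of a spherical cap around $u$.

\begin{theorem}\label{thm:iff}
Let the prior be uniform on $M\to\infty$ points. The following are equivalent.
\begin{itemize}
\item[(i)] Assumption~\ref{ass:prior} holds.
\item[(ii)] The cap masses satisfy
\begin{align}
\lim_{\delta\downarrow0}\limsup_N\PP\bigl(\mu_\rho(\theta)\ge M^{-\delta}\bigr)&=0\quad\text{for every }\rho\in(0,1),\label{eq:G1}\\
\lim_{\rho\uparrow1}\limsup_N\PP\bigl(\mu_\rho(\theta)\ge M^{-(1-\delta)}\bigr)&=0\quad\text{for every }\delta\in(0,1).\label{eq:G2}
\end{align}
\item[(iii)] For every sequence of channels with $I_1>0$, ``all'' at $\log M/I_1$ implies ``nothing'' at $\log M/I_1$.
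\item[(iv)] The implication in (iii) holds for all noiseless Boolean channels, that is, for $W=(X,g(X,\theta))$ with $X$ independent of $\theta$ and $g$ taking values in $\{0,1\}$.
\end{itemize}
\end{theorem}

Condition (ii) is easy to check. For the uniform prior on $k$-sparse vectors in $\{0,k^{-1/2}\}^N$ with $k=o(N)$, a union bound over subsets of the support gives
\begin{equation}\label{eq:sparsecap}
\mu_\rho(\theta)\le2^k(k/N)^{\rho k}=M^{-\rho+o(1)},
\end{equation}
so (ii) holds. It also holds for the uniform prior on $\{\pm N^{-1/2}\}^N$, by the usual bound on the volume of a Hamming ball.

The second example shows why the samples must be identically distributed. Revealing the coordinates one at a time gives $\MMSE(n)=1-n/N$ for $n\le N$. The converse of Theorem~\ref{thm:main} also fails for general channels. If every sample is the same one-bit function of $\theta$, then ``nothing'' holds at every sample size.

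\subsection{The case of sparse product models: a simple condition}\label{sec:sparse}

Let $1\le k=o(N)$ and $L=\log(N/k)$. Let $S$ be a uniform $k$-subset of $[N]$ and put $\theta=\one_S/\sqrt k$, so that $\cH=\log\binom Nk=(1+o(1))kL$. A sample is a pair $(X,Y)$. The vector $X=(X_1,\dots,X_N)$ is independent of $S$ and has i.i.d.\ entries with an arbitrary law. Given $(X,S)$, the output $Y\in\cY$ has a density $\pi(y\mid X_S)$, with respect to a $\sigma$-finite measure, that is symmetric in the $k$ entries of $X_S$. We call this a \emph{sparse product model}.

For $A\subset S$, let $\pi(y\mid X_A)$ be the average of $\pi(y\mid X_S)$ over the entries indexed by $S\setminus A$. Taking $S=[k]$, define for $0\le\ell<k$
\[
\iota_\ell=\log\frac{\pi(Y\mid X_{[k]})}{\pi(Y\mid X_{[\ell]})},\qquad J_\ell=\E\,\iota_\ell=I(X_{[k]\setminus[\ell]};Y\mid X_{[\ell]}),\qquad J=J_0 .
\]
We assume $0<J<\infty$ and set
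\begin{equation}\label{eq:nstar}
n^*=\frac{\log\binom Nk}{J}=(1+o(1))\,\frac{k\log(N/k)}{J}.
\end{equation}
The only further requirement is a mild bound on the lower tails of the $\iota_\ell$.

\begin{assumption}\label{ass:stable}
There is $t=t_N\in(0,1]$ with $tL\to\infty$ such that
\[
\max_{0\le\ell<k}\Bigl(J_\ell+\tfrac1t\log\E\,e^{-t\iota_\ell}\Bigr)=o(J).
\]
\end{assumption}

\begin{theorem}\label{thm:sparse}
A sparse product model that satisfies Assumption~\ref{ass:stable} and $n^*\to\infty$ exhibits the all-or-nothing phenomenon at $n^*$.
\end{theorem}

In particular, it is enough that samples carrying an amount of information comparable to $L$ contribute negligibly to $J$.

\begin{corollary}\label{cor:lindeberg}
A sparse product model exhibits the all-or-nothing phenomenon at $n^*$ if
\begin{equation}\label{eq:lindeberg}
\E\bigl[\iota_0\one\{\iota_0>\varepsilon L\}\bigr]=o(J)\quad\text{for every }\varepsilon>0 .
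\end{equation}
This condition holds if the law of $\iota_0$ does not depend on $N$. It also holds if $\cY$ is finite and $|\cY|/J\le(N/k)^{o(1)}$.
\end{corollary}

We do not claim that these conditions are necessary. Some condition is needed, however, as the first application shows.

\section{Applications}

\subsection{Application 1: Bernoulli group testing at every density}

\paragraph{The Model}
The set $S$ consists of the infected individuals. Each individual joins each test independently with probability $p=p_N\in(0,1)$, and a test is positive if it contains a member of $S$. A test is thus negative with probability $q=(1-p)^k$. This is a sparse product model with $J=h(q)$, where $h$ is the binary entropy.

\begin{theorem}\label{thm:GT}
Let $k=o(N)$.
\begin{itemize}
\item[(a)] Noiseless Bernoulli group testing exhibits the all-or-nothing phenomenon at $\log\binom Nk/h(q)$ if and only if
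\begin{equation}\label{eq:GT}
\log\min\{kp,\,1-p\}=o\bigl(\log(N/k)\bigr).
\end{equation}
In particular, it does so for every constant $q\in(0,1)$.
\item[(b)] Let $q\in(0,1)$ be constant. Pass each outcome independently through a fixed channel with finite output alphabet, and suppose that the mutual information $J$ between an outcome and its noisy version is positive. Then the phenomenon occurs at $\log\binom Nk/J$.
\end{itemize}
\end{theorem}

\subsection{Application 2: Sparse generalized linear models and linear regression}

\paragraph{The Model}
The covariate $X$ is a standard Gaussian vector in $\RR^N$. The output $Y$ is drawn from $K(\cdot\mid\inner{X,\theta})$ for a Markov kernel $K$. Then $J=I(Z;Y)$, where $Z\sim N(0,1)$ and $Y\sim K(\cdot\mid Z)$.

\begin{theorem}\label{thm:GLM}
Let $k=o(N)$.
\begin{itemize}
\item[(a)] For every fixed kernel $K$ with $0<J<\infty$, the all-or-nothing phenomenon occurs at $\log\binom Nk/J$.
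\item[(b)] Let $Y=\inner{X,\theta}+\sigma\xi$ with independent noise $\xi\sim N(0,1)$, where $\sigma=\sigma_N>0$ is arbitrary. The phenomenon occurs at
\[
n^*=\frac{2\log\binom Nk}{\log(1+\sigma^{-2})},
\]
provided that $n^*\to\infty$.
\end{itemize}
\end{theorem}

Part (a) includes logistic regression and noisy phase retrieval. It also includes $Y=\one\{\inner{X,\theta}\in A\}$ for every Borel set $A$ of Gaussian measure in $(0,1)$, whereas \cite{NZ21} requires measure $1/2$. Part (b) settles the two questions on recovery from \cite{RXZ19} mentioned in the introduction. The signal-to-noise ratio written $k/\sigma^2$ there is our $\sigma^{-2}$.

\appendix

\section{Auxiliary results}

A \emph{posterior sample given $U$} is a variable $\theta'$ drawn from the conditional law of $\theta$ given $U$, independently of everything else given $U$. The first lemma collects standard facts.

\begin{lemma}\label{lem:basic}
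\begin{itemize}
\item[(i)] A posterior sample $\theta'$ given $U$ has law $P_\Theta$ and satisfies $I(\theta;\theta')\le I(\theta;U)$. Moreover,
\[
\E\inner{\theta,\theta'}=\E\inner{\theta,\E[\theta\mid U]}=\E\|\E[\theta\mid U]\|^2=1-\E\|\theta-\E[\theta\mid U]\|^2 .
\]
\item[(ii)] If $V$ and $V'$ are conditionally independent given $(\theta,A)$, then
\[
I(\theta;V\mid A)=I(V;V'\mid A)+I(\theta;V\mid A,V').
\]
\item[(iii)] If $U$ is conditionally independent of the samples given $\theta$, then
\[
I(\theta;W_{n+1}\mid U,W^n)\le I(\theta;W_1\mid U).
\]
In particular, if $I_1<\infty$, then $D_n$ is nonnegative and nondecreasing in $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from data processing and the tower property. For (ii), expand $I(\theta,V';V\mid A)$ by the chain rule in both orders. For (iii), apply (ii) with $A=U$, $V=W_{n+1}$ and $V'=W^n$. Taking $U$ constant gives $I_{n+1}-I_n\le I_1$.
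\end{proof}

The second lemma is a form of Fano's inequality.

\begin{lemma}\label{lem:fano}
If $\theta'$ is a posterior sample given $U$, then for all $\rho,\tau\in(0,1)$,
\[
\PP(\inner{\theta,\theta'}\ge\rho)\le\PP(\mu_\rho(\theta)\ge\tau)+\frac{I(\theta;U)+\log2}{\log(1/\tau)} .
\]
\end{lemma}

\begin{proof}
The event $E=\{\inner{\theta,\theta'}\ge\rho,\ \mu_\rho(\theta)<\tau\}$ has probability at most $\tau$ under $P_\Theta\otimes P_\Theta$. Data processing for relative entropy gives $I(\theta;\theta')\ge\PP(E)\log(1/\tau)-\log2$. Now use Lemma~\ref{lem:basic}(i).
\end{proof}

\section{A key proposition}

The following quantity measures how well $\theta$ can be estimated from $a$ samples and $s$ further nats. The side information may depend on both the signal and the samples.

\begin{definition}
For an integer $a\ge0$ and a real $s\ge0$, let
\[
\Gamma_a(s)=\sup\bigl\{\E\|\E[\theta\mid W^a,U]\|^2:\ I(\theta;U\mid W^a)\le s\bigr\},
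\]
where the supremum is over all joint laws of $(\theta,W^a,U)$ that extend the law of $(\theta,W^a)$.
\end{definition}

Each $\Gamma_a$ is nondecreasing. Also $\Gamma_0=\Gamma$ and $\Gamma_a(0)\ge1-\MMSE(a)$.

\begin{proposition}\label{prop:key}
Suppose that $I_1<\infty$. For all integers $a,b\ge0$ and all $s\ge0$,
\[
\Gamma_{a+b}(s)^3\le\Gamma_a(2s+\kappa),\qquad\text{where }\kappa=2I_{a+b}-I_a-I_{a+2b} .
\]
\end{proposition}

\begin{proof}
Write $A=W^a$ and $B=(W_{a+1},\dots,W_{a+b})$. Let $U$ satisfy $I(\theta;U\mid A,B)\le s$, and put $V=(B,U)$. Let $V'=(B',U')$ be drawn from the conditional law of $V$ given $(\theta,A)$, independently of $V$ given $(\theta,A)$. Then $(\theta,A,B,B')$ has the law of $(\theta,W^{a+2b})$. Define
\[
T=\E[\theta\mid A,V],\qquad T'=\E[\theta\mid A,V'],\qquad\gamma=\E\|T\|^2=\E\inner{\theta,T}.
\]
We must show that $\gamma^3\le\Gamma_a(2s+\kappa)$.

\emph{The two estimates are correlated.} Let $\psi=\E[T\mid\theta,A]=\E[T'\mid\theta,A]$. By conditional independence and $\|\theta\|=1$,
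\begin{equation}\label{eq:corr}
\E\inner{T,T'}=\E\|\psi\|^2\ge\bigl(\E\inner{\theta,\psi}\bigr)^2=\gamma^2 .
\end{equation}

\emph{The two extensions share little information.} The chain rule gives
\[
I(\theta;V'\mid A)=I(\theta;V\mid A)\le I_{a+b}-I_a+s<\infty .
\]
Also $I(\theta;V,V'\mid A)\ge I(\theta;B,B'\mid A)=I_{a+2b}-I_a$. By Lemma~\ref{lem:basic}(ii),
\begin{equation}\label{eq:share}
I(V;V'\mid A)=I(\theta;V\mid A)+I(\theta;V'\mid A)-I(\theta;V,V'\mid A)\le2s+\kappa .
\end{equation}

\emph{Replacing the signal.} Let $\tilde\theta$ be a posterior sample given $(A,V')$. Then $(\tilde\theta,A)$ has the same law as $(\theta,A)$. Since $\tilde\theta$ is independent of $V$ given $(A,V')$, data processing and \eqref{eq:share} give
\[
I(\tilde\theta;V\mid A)\le I(V';V\mid A)\le2s+\kappa .
\]
So the triple $(\tilde\theta,A,V)$ is admissible in the definition of $\Gamma_a(2s+\kappa)$.

We have $\E[\tilde\theta\mid A,V,V']=T'$, and $T$ is a function of $(A,V)$. By \eqref{eq:corr} and Cauchy--Schwarz,
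\[
\gamma^2\le\E\inner{T',T}=\E\inner{\tilde\theta,T}=\E\inner{\E[\tilde\theta\mid A,V],T}\le\sqrt{\Gamma_a(2s+\kappa)}\,\sqrt\gamma .
\]
Hence $\gamma^3\le\Gamma_a(2s+\kappa)$. Taking the supremum over $U$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:finite}: From ``all'' to ``nothing''}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $g_j=\ceil{n/2^j}$ and $a_j=n-g_j$. Then $a_0=0$. Since $n/2^r\le n-m$ and $n-m$ is an integer, $a_r\ge m$. As $g_{j+1}=\ceil{g_j/2}$, the step $b_j=a_{j+1}-a_j$ equals $\floor{g_j/2}$, and so $a_j+2b_j\le n$.

For $(a,b)=(a_j,b_j)$, Lemma~\ref{lem:basic}(iii) shows that the number $\kappa$ in Proposition~\ref{prop:key} satisfies
\[
\kappa=D_{a+2b}+D_a-2D_{a+b}\le D_{a+2b}\le D_n .
\]
Therefore $\Gamma_{a_{j+1}}(s)^3\le\Gamma_{a_j}(2s+D_n)$ for all $s\ge0$. Applying this $r$ times, starting from $s=0$, gives
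\[
\Gamma_{a_r}(0)^{3^r}\le\Gamma_0\bigl((2^r-1)D_n\bigr).
\]
Finally, $1-\MMSE(m)\le1-\MMSE(a_r)\le\Gamma_{a_r}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\beta\in(0,1)$ and $0<\delta\le(1-\beta)/2$. Let $m=\floor{\beta n^*}$ and $n=\floor{(1+\delta)n^*}$. By ``all'', $\Gamma(I_n)\ge1-\MMSE(n)\to1$. Assumption~\ref{ass:prior}(b) then forces $I_n\ge(1-\delta)\cH$ for large $N$. Thus
\[
(1-\delta)\cH\le I_n\le nI_1\le nJ\le(1+\delta)\cH .
\]
It follows that $D_n\le2\delta\cH$ and $n\ge(1-\delta)n^*$. The latter gives $m/n\le\beta/(1-\delta)\le(1+\beta)/2$.

The integer $r$ in Theorem~\ref{thm:finite} is therefore at most $r_0=\ceil{\log_2(2/(1-\beta))}$, which does not depend on $\delta$. Since $\Gamma$ is nondecreasing and at most $1$,
\[
\limsup_N\bigl(1-\MMSE(m)\bigr)\le\limsup_N\Gamma\bigl(2^{r_0+1}\delta\cH\bigr)^{3^{-r_0}} .
\]
By Assumption~\ref{ass:prior}(a), the right side tends to $0$ as $\delta\downarrow0$.
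\end{proof}

\section{Proof of Theorem \ref{thm:iff}: Characterizing the priors}

Theorem~\ref{thm:main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial. We prove the two remaining implications. Let $\Theta$ be the support of the prior.

\subsection{Proof that (ii) implies (i)}\label{app:caps}

Let $\theta'$ be a posterior sample given $U$. Suppose first that $I(\theta;U)\le\delta\log M$. Lemma~\ref{lem:fano} with $\tau=M^{-\sqrt\delta}$ gives, uniformly in $U$,
\[
\E\inner{\theta,\theta'}\le\rho+\PP\bigl(\mu_\rho(\theta)\ge M^{-\sqrt\delta}\bigr)+\sqrt\delta+o(1).
\]
Let $N\to\infty$, then $\delta\downarrow0$, then $\rho\downarrow0$. By Lemma~\ref{lem:basic}(i), this shows that \eqref{eq:G1} implies Assumption~\ref{ass:prior}(a).

Suppose next that $I(\theta;U)\le(1-\delta)\log M$, and take $\tau=M^{-(1-\delta/2)}$. By \eqref{eq:G2} we can fix $\rho<1$ with $\limsup_N\PP(\mu_\rho(\theta)\ge\tau)\le\delta/4$. Since $(1-\delta)/(1-\delta/2)\le1-\delta/2$, Lemma~\ref{lem:fano} gives $\PP(\inner{\theta,\theta'}\ge\rho)\le1-\delta/4+o(1)$. Hence, uniformly in $U$,
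\[
\E\inner{\theta,\theta'}\le1-(1-\rho)\delta/4+o(1).
\]
So \eqref{eq:G2} implies Assumption~\ref{ass:prior}(b).\qed

\subsection{Proof that (iv) implies (ii)}

We use two elementary constructions.

\paragraph{Covering}
Say that $C\subset\Theta$ \emph{covers} $\theta$ at level $\rho$ if $\inner{\theta,u}\ge\rho$ for some $u\in C$. If $\PP(\mu_\rho(\theta)\ge\tau)\ge2c$, then some $C$ with $|C|\le\ceil{1/\tau}$ covers $\theta$ with probability at least $c$. Indeed, $\ceil{1/\tau}$ independent draws from the prior cover any given point of cap mass at least $\tau$ with probability at least $1-e^{-1}>1/2$.

\paragraph{Hashing}
Let $f$ be a function on $\Theta$. A \emph{hash test of $f$} is the sample $(X,Y)$ in which $X$ is a uniformly random map $f(\Theta)\to\{0,1\}$ and $Y=X(f(\theta))$. Given $\theta$, any fixed value other than $f(\theta)$ is consistent with $n$ such tests with probability $2^{-n}$.

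The information in one test is $H(Y\mid X)\le\log2$. It tends to $\log2$ if the largest atom of $f(\theta)$ tends to $0$, because $\PP(Y=1\mid X)$ has mean $1/2$ and variance $\frac14\sum_u\PP(f(\theta)=u)^2$. In particular, hash tests of the identity have $I_1\to\log2$ and satisfy ``all'' at $\log_2M$.

Now suppose that (ii) fails. We define a channel along a subsequence, and use hash tests of the identity for all other $N$. In both cases below $I_1\to\log2$, so that $n^*=\log M/I_1=(1+o(1))\log_2M$.

\paragraph{Case 1: \eqref{eq:G1} fails}
There are constants $\rho,c\in(0,1)$ and a sequence $\delta_N\downarrow0$ such that $\PP(\mu_\rho(\theta)\ge M^{-\delta_N})\ge2c$ along a subsequence. Choose a covering set $C$ as above, with $|C|\le\ceil{M^{\delta_N}}$. Let $f(\theta)$ be an element of $C$ that covers $\theta$, or the zero vector if there is none.

Each sample is a hash test of $f$ with probability $\alpha=(\delta_N+1/\log M)^{1/2}$, and a hash test of the identity otherwise. The covariate records which. Since $\alpha\to0$, we have $I_1\to\log2$, and the tests of the identity give ``all'' at $n^*$.

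Among $\floor{n^*/2}$ samples, the number of tests of $f$ is of order $\alpha\log M$ with probability tending to $1$. This is much larger than $1+\log|C|$, so these tests determine $f(\theta)$ with probability tending to $1$. The estimate $\rho f(\theta)$ has squared error at most $1-\rho^2$ when $\theta$ is covered, and $1$ otherwise. Thus $\MMSE(\floor{n^*/2})\le1-c\rho^2+o(1)$ along the subsequence, and ``nothing'' fails.

\paragraph{Case 2: \eqref{eq:G1} holds and \eqref{eq:G2} fails}
There are constants $\delta,c\in(0,1)$ and a sequence $\rho_N\uparrow1$ such that $\PP(\mu_{\rho_N}(\theta)\ge M^{-(1-\delta)})\ge2c$ along a subsequence. Choose a covering set $C$ at level $\rho_N$, with $|C|\le\ceil{M^{1-\delta}}$. Let $f(\theta)$ be an element of $C$ that covers $\theta$, or $\theta$ itself if there is none. Then $\inner{\theta,f(\theta)}\ge\rho_N$ always, and $\PP(f(\theta)\in C)\ge c$. Every sample is a hash test of $f$.

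The fibres of $f$ have vanishing diameter. So, for large $N$, each point of a fibre has $\mu_{1/2}$ at least the mass of that fibre. By \eqref{eq:G1}, the largest such mass tends to $0$, and hence $I_1\to\log2$. Since $|f(\Theta)|\le M$, the value $f(\theta)$ is determined with probability tending to $1$ by $\floor{\beta n^*}$ tests for each $\beta>1$. This gives ``all''.

Now take $n=\floor{(1-\delta/2)n^*}$. With probability at least $1-|C|2^{-n}\to1$, no element of $C$ other than $f(\theta)$ is consistent with the tests. Output the consistent element of $C$ if there is exactly one, and zero otherwise. This estimator has risk at most $1-c+o(1)$ along the subsequence, so ``nothing'' fails.\qed

\section{Proof of Theorem \ref{thm:sparse} and Corollary \ref{cor:lindeberg}: Proving ``all''}

\begin{lemma}\label{lem:han}
In a sparse product model, $I_1\le J$, and $(1-\ell/k)J\le J_\ell\le J$ for $0\le\ell<k$.
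\end{lemma}

\begin{proof}
Each of $X$ and $Y$ is independent of $S$. So $I_1=I(S;Y\mid X)\le I(S,X;Y)=I(X;Y\mid S)=J$.

Now take $S=[k]$ and let $d_j=I(X_j;Y\mid X_{[j-1]})$. By independence and symmetry, $d_j=I(X_k;Y,X_{[j-1]})$, which is nonnegative and nondecreasing in $j$. The chain rule gives $J_\ell=d_{\ell+1}+\dots+d_k$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By \eqref{eq:sparsecap} and Theorem~\ref{thm:iff}, the prior satisfies Assumption~\ref{ass:prior}. By Lemma~\ref{lem:han} and Theorem~\ref{thm:main}, it is enough to prove ``all''.

Fix $\beta>1$ and $\delta\in(0,1)$, and let $n=\floor{\beta n^*}$. Since $n^*\to\infty$, we have $nJ=(\beta+o(1))kL$. Write the samples as $(X^{(i)},Y^{(i)})$. Let $\hat S$ maximize the likelihood $\mathcal L(S')=\prod_{i\le n}\pi(Y^{(i)}\mid X^{(i)}_{S'})$ over $k$-sets $S'$. By symmetry we may condition on $S=[k]$.

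Fix $A\subset S$ with $|A|=\ell\le(1-\delta)k$, and put $u=k-\ell$. Let $\mathcal F$ be the $\sigma$-field generated by $(X^{(i)}_S,Y^{(i)})_{i\le n}$. The entries outside $S$ are independent of $\mathcal F$. So for each $S'$ with $S'\cap S=A$,
\[
\E\left[\frac{\mathcal L(S')}{\mathcal L(S)}\,\middle|\,\mathcal F\right]=\prod_{i\le n}\frac{\pi(Y^{(i)}\mid X^{(i)}_A)}{\pi(Y^{(i)}\mid X^{(i)}_S)}=e^{-\Sigma},
\]
where $\Sigma$ is a sum of $n$ independent copies of $\iota_\ell$. The number of such sets $S'$ is at most
\[
\binom Nu\le\exp\bigl(uL+u\log(ek/u)\bigr)\le e^{uL+k}.
\]
Apply Markov's inequality and a union bound conditionally on $\mathcal F$, and then use $\min\{1,x\}\le x^t$. This gives
\[
\PP(\hat S\cap S=A)\le\E\min\{1,e^{uL+k-\Sigma}\}\le e^{t(uL+k)}\bigl(\E e^{-t\iota_\ell}\bigr)^n .
\]
By Assumption~\ref{ass:stable} and Lemma~\ref{lem:han}, uniformly in $\ell$,
\[
-\frac nt\log\E e^{-t\iota_\ell}\ge\Bigl(\frac uk-o(1)\Bigr)nJ=\beta uL-o(kL).
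\]
We have $u\ge\delta k$ and $k=o(kL)$. Summing over at most $2^k$ sets $A$, we obtain
\[
\PP\bigl(|\hat S\cap S|\le(1-\delta)k\bigr)\le\exp\Bigl(k\log2-tkL\bigl((\beta-1)\delta-o(1)\bigr)\Bigr).
\]
This tends to $0$ because $tL\to\infty$. So the estimator $\one_{\hat S}/\sqrt k$ has risk at most $2\delta+o(1)$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lindeberg}]
By \eqref{eq:lindeberg} and a diagonal argument, there is $\Lambda=\Lambda_N\to\infty$ with $\Lambda=o(L)$ and $\E[\iota_0\one\{\iota_0>\Lambda\}]=o(J)$. Then $J\le\Lambda+o(J)$, so $J=o(L)$ and $n^*\to\infty$. We verify Assumption~\ref{ass:stable} with $t=(\Lambda L)^{-1/2}$. Note that $tL\to\infty$ and $t(1+\Lambda)\to0$, and that $t\le1$ for large $N$.

Let $\varphi(x)=e^{-x}-1+x\ge0$. We claim that
\begin{equation}\label{eq:phi}
\varphi(tx)\le t^2(1+\Lambda)\varphi(x)+tx\,\one\{x>2\Lambda\}\qquad\text{for all }x\in\RR .
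\end{equation}
For $x\le0$, the power series of $\varphi$ gives $\varphi(tx)\le t^2\varphi(x)$. For $0\le x\le2\Lambda$, use $\varphi(tx)\le t^2x^2/2$ and $\varphi(x)\ge x^2/(2+x)$. The latter is equivalent to the elementary bound $(2+x)e^{-x}\ge2-x$. For $x>2\Lambda$, use $\varphi(tx)\le tx$.

Put $\eta_\ell=\iota_0-\iota_\ell$. Both $\iota_\ell$ and $\eta_\ell$ are log-likelihood ratios evaluated under the law in the numerator, so $\E e^{-\iota_\ell}\le1$ and $\E e^{-\eta_\ell}\le1$. Hence $\E\varphi(\iota_\ell)\le J_\ell\le J$ and $\E\varphi(\eta_\ell)\le J-J_\ell\le J$. Using $\log y\le y-1$ and \eqref{eq:phi}, we get
\[
J_\ell+\tfrac1t\log\E e^{-t\iota_\ell}\le\tfrac1t\E\varphi(t\iota_\ell)\le t(1+\Lambda)J+\E\bigl[\iota_\ell\one\{\iota_\ell>2\Lambda\}\bigr].
\]
Now $\iota_\ell\le2\max\{\iota_0,-\eta_\ell\}$, and $\varphi(x)\ge x^2/2$ for $x\le0$. So the last term is at most
\[
2\E\bigl[\iota_0\one\{\iota_0>\Lambda\}\bigr]+2\E\bigl[|\eta_\ell|\one\{\eta_\ell<-\Lambda\}\bigr]\le o(J)+\frac4\Lambda\E\varphi(\eta_\ell)=o(J),
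\]
uniformly in $\ell$. Theorem~\ref{thm:sparse} therefore applies.

If the law of $\iota_0$ is fixed, \eqref{eq:lindeberg} follows from its integrability. If $\cY$ is finite, let $p_y=\PP(Y=y)$, so that $\iota_0\le\log(1/p_Y)$. For $\varepsilon L\ge1$, the left side of \eqref{eq:lindeberg} is then at most
\[
\sum_{y:\ p_y<e^{-\varepsilon L}}p_y\log(1/p_y)\le|\cY|\,\varepsilon L\,e^{-\varepsilon L}.
\]
This is $o(J)$ when $|\cY|/J\le e^{o(L)}$.
\end{proof}

\section{Applications: the proofs}

\subsection{Proof of Theorem \ref{thm:GT}}

Part (b) follows at once from Corollary~\ref{cor:lindeberg}, as does the case of constant $q$ in part (a). For the rest of (a), put $\lambda=\log(1/(1-p))$, so that $q=e^{-k\lambda}$. If $q\to0$, then $h(q)=(1+o(1))qk\lambda$, and hence
\begin{equation}\label{eq:neg}
n^*q=(1+o(1))L/\lambda .
\end{equation}

\paragraph{Sufficiency}
Assume \eqref{eq:GT}. Passing to subsequences, we may suppose that either $q$ is bounded away from $0$ or $q\to0$. In the first case,
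\[
J=h(q)\ge2q(1-q)\ge2q(1-e^{-kp})\ge q\min\{kp,1\}\ge e^{-o(L)},
\]
and Corollary~\ref{cor:lindeberg} applies.

In the second case, $\lambda=o(L)$ and \eqref{eq:neg} give $n^*q\to\infty$. Fix $\beta>1$. With probability tending to $1$, at least $\frac{1+\beta}{2}L/\lambda$ of the $\floor{\beta n^*}$ tests are negative. Condition on $S$ and on outcomes with this property. Each healthy individual then avoids all negative tests with probability at most $(k/N)^{(1+\beta)/2}$, so the expected number who do is $o(k)$. All infected individuals avoid the negative tests. Any $k$ individuals who avoid them therefore form an estimate with vanishing risk. This proves ``all'', and Theorem~\ref{thm:main} gives ``nothing''.

\paragraph{Necessity}
If \eqref{eq:GT} fails, there is $c>0$ such that, along a subsequence, either $kp\le e^{-cL}$ or $\lambda\ge cL$. We show that ``all'' fails at $n=\floor{2n^*}$.

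Suppose that $kp\le e^{-cL}$. Then $1-q=(1+o(1))kp$, so $h(q)\ge(c-o(1))kpL$ and $np=O(1)$. Since $p\to0$, each individual is untested with probability $(1-p)^n\ge c'$, for some constant $c'>0$. The set $T$ of untested individuals is independent of $S$. By symmetry, all members of $T$ have the same posterior probability of infection, which is at most $k/|T|$. By Lemma~\ref{lem:basic}(i),
\[
\MMSE(n)=\frac1k\,\E\sum_{j\in S}\bigl(1-\PP(j\in S\mid W^n)\bigr)\ge\frac{\E|T|-k}{N}\ge c'-o(1).
\]

Suppose instead that $\lambda\ge cL$. Then $q\to0$, and $nq=O(1)$ by \eqref{eq:neg}. So all tests are positive with probability $(1-q)^n\ge c'>0$. On that event the posterior mean equals a function $\hat\theta$ of the design alone, which we may take to have nonnegative entries and norm at most $1$. Since $\hat\theta$ is independent of $\theta$,
\[
1-\MMSE(n)\le1-c'+\E\inner{\theta,\hat\theta}\le1-c'+\|\E\theta\|=1-c'+\sqrt{k/N}.
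\]
In both cases the MMSE stays bounded away from zero.\qed

\subsection{Proof of Theorem \ref{thm:GLM}}

For (a), finiteness of $J$ gives $K(\cdot\mid z)$ a density with respect to the law of $Y$, for almost every $z$. So this is a sparse product model. The variable $\iota_0$ is the information density of $(Z,Y)$, whose law does not depend on $N$. Corollary~\ref{cor:lindeberg} applies.

For (b), take $S=[k]$. Let $v_\ell=\sigma^2+1-\ell/k$ and
\[
G=v_\ell^{-1/2}\Bigl(Y-k^{-1/2}\sum_{j\le\ell}X_j\Bigr).
\]
Then $J_\ell=\frac12\log(v_\ell/\sigma^2)$ and $\iota_\ell=J_\ell+(G^2-\xi^2)/2$. In particular, $J=\frac12\log(1+\sigma^{-2})$.

The variables $G$ and $\xi$ are jointly Gaussian, with unit variances and correlation $e^{-J_\ell}$. Since $G-\xi$ and $G+\xi$ are independent, $(G^2-\xi^2)/2$ has the law of $(1-e^{-2J_\ell})^{1/2}Z_1Z_2$ for independent standard Gaussians $Z_1,Z_2$. Recall that $\E e^{xZ_1Z_2}=(1-x^2)^{-1/2}$ for $|x|<1$. For $0<t^2\le1/2$ we obtain
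\[
J_\ell+\frac1t\log\E e^{-t\iota_\ell}=-\frac1{2t}\log\bigl(1-t^2(1-e^{-2J_\ell})\bigr)\le t(1-e^{-2J_\ell})\le2tJ .
\]
So Assumption~\ref{ass:stable} holds with $t=L^{-1/2}$, whatever the value of $\sigma$. Theorem~\ref{thm:sparse} completes the proof.\qed

\section{Remaining proofs}

\begin{proof}[Proof of Proposition~\ref{prop:NZ}]
Markov's inequality gives
\[
\PP\bigl(\mu_\rho(\theta)\ge M^{-(1-\delta)}\bigr)\le M^{1-\delta}\,\E\mu_\rho(\theta).
\]
So \eqref{eq:NZ} implies \eqref{eq:G2}, and hence Assumption~\ref{ass:prior}(b) by Appendix~\ref{app:caps}.

For (a), it suffices to show that $\E\|\E[\theta\mid U]\|^2\to0$ for every sequence $U=U_N$ with $I(\theta;U)=o(\cH)$. We may take $U$ to be conditionally independent of the samples given $\theta$. Fix $\beta>1$ and let $n=\floor{\beta\cH/H(Y)}$. By ``all'', part (b) and Lemma~\ref{lem:basic}(iii),
\[
(1-o(1))\cH\le I_n\le I(\theta;U)+nI(\theta;W_1\mid U)=o(\cH)+nH(Y\mid X,U).
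\]
Letting $\beta\downarrow1$ shows that $H(Y\mid X,U)/H(Y)\to1$. Since $H(Y)$ is bounded, $I(Y;X,U)\to0$.

The rest follows the argument of \cite{NZ21}. Let $\theta'$ be a posterior sample given $U$, and put $Y'=g(X,\theta')$. Then $Y'$ has the law of $Y$, and $I(Y;Y')\le I(Y;X,U)\to0$. By Pinsker's inequality,
\[
\E R(\inner{\theta,\theta'})=\PP(Y=Y')=\sum_y\PP(Y=y)^2+o(1).
\]
The sum does not depend on $U$. When $U$ is constant, $\theta$ and $\theta'$ are independent, and the left side tends to $R(0)$. It therefore tends to $R(0)$ for the given $U$ as well. The overlaps are nonnegative and $R$ is strictly increasing, so $\inner{\theta,\theta'}\to0$ in probability. Lemma~\ref{lem:basic}(i) now gives $\E\|\E[\theta\mid U]\|^2\to0$.
\end{proof}

\end{document}
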